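\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\vt}{\vartheta}
\newcommand{\ind}[1]{1_{\{#1\}}}

\title{Exit identities for L\'evy processes observed at rational arrival times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

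\begin{abstract}
We solve the one-sided, two-sided and reflected exit problems for a spectrally-negative L\'evy process that is observed at the epochs of an independent rational arrival process. This includes every renewal process with matrix-exponential inter-arrival times. The identities of Albrecher, Ivanovs and Zhou for Poisson observation keep their form, with scale matrices in place of scale functions. Among renewal schemes the result cannot be extended: for an arbitrary inter-observation law, the least number of scale functions needed to express the two-sided exit probability equals the degree of the Laplace transform of that law. In particular, a single scale function suffices only for Poisson observation, and no finite number suffices for equidistant observation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a L\'evy process without positive jumps whose paths are not monotone. Its Laplace exponent is
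\[
\psi(\theta)=\log\e\,\ee^{\theta X(1)}=\gamma\theta+\frac{\sigma^2}{2}\theta^2+\int_{(0,\infty)}\bigl(\ee^{-\theta z}-1+\theta z\ind{z<1}\bigr)\,\nu(\dd z),\qquad\Re\theta\ge0,
\]
and $\p_x,\e_x$ refer to $X(0)=x$. Let $0<T_1<T_2<\cdots$ be the epochs of a point process independent of $X$. We compare the passage times
\[
\tau_0^-=\inf\{t\ge0:X(t)<0\},\qquad \tau_a^+=\inf\{t\ge0:X(t)>a\}
\]
with their observed counterparts
\[
T_0^-=\min\{T_i:X(T_i)<0\},\qquad T_a^+=\min\{T_i:X(T_i)>a\},
\]
where the infimum of the empty set is $\infty$. If $X$ is the surplus of an insurer and the $T_i$ are audit dates, then $T_0^-$ is the time at which insolvency is discovered, and $T_a^+$ is the first date at which a dividend can be declared.

For Poisson epochs, Albrecher, Ivanovs and Zhou \cite{AIZ} expressed the transforms of these times and of the overshoots through three scale functions. Their formulas separate the initial position from the barrier, just as the classical ones do. For example,
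\begin{equation}\label{eq:product}
\e_x\bigl(\ee^{-qT_a^+};T_a^+<T_0^-\bigr)=f(x)g(a),\qquad x\le a,
\end{equation}
with explicit $f$ and $g$. Further relations under Poisson observation, valid for general L\'evy processes, are given in \cite{AI17}. Real inspection schedules, however, are usually much more regular than a Poisson process, and it is natural to ask for which schedules such a theory exists.

Several non-Poisson schedules have been treated. Erlang inter-observation times appear in \cite{ACT11,ACT13} for the compound Poisson risk model. One-sided problems with hyperexponential, Erlang and hyper-Erlang inspection are analysed in \cite{KMM}. For a Markov-modulated Poisson observer, and with $X$ allowed to be Markov additive, \cite{AI13} gives $\p_x(\tau_a^+<T_0^-)$ and the survival probability in terms of the scale matrices of \cite{IP}. Bladt and Ivanovs \cite{BI} extended classical fluctuation theory to a single matrix-exponential (ME) time horizon by applying scale functions to matrices. They raised observation at the epochs of an ME renewal process as an open problem. In that setting there need not be a finite Markov chain of phases on which to condition.

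In this paper we obtain all the identities in Theorems~3.1--3.3 of \cite{AIZ} for the rational arrival processes of Asmussen and Bladt \cite{AB}. This class contains the ME renewal processes and the Markovian arrival processes. It is strictly larger than the latter class, even when all joint densities are positive \cite{Per}. No condition is imposed on the jumps of $X$ or on multiplicities of eigenvalues, and the invertibility of every matrix that occurs is part of the result. We combine the matrix calculus of \cite{BI} with the orbit process of \cite{AB}, which was applied to first passage of fluid processes in \cite{BNNP}, and derive all the identities from one martingale argument.

We then show that, for renewal observation, this is the full range of the theory. For any inter-observation law, the left-hand side of \eqref{eq:product} is a sum of $n$ products $f_j(x)g_j(a)$ if and only if the law is ME of order at most $n$.

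Section~\ref{sec:standard} puts the standard exit theory into matrix form and describes the observation process. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:example} works out an example.

\section{Standard exit theory and rational arrivals}\label{sec:standard}

For $s\ge0$ let $\Phi_s$ be the largest real root of $\psi(\theta)=s$. The scale function $W_s$ vanishes on $(-\infty,0)$, is continuous on $[0,\infty)$, and has Laplace transform $1/(\psi(\xi)-s)$. The second scale function is
\[
Z_s(x,\theta)=\ee^{\theta x}-\int_0^xW_s(x-y)(\psi(\theta)-s)\ee^{\theta y}\,\dd y,
\]
where convolution integrals of this kind are zero for $x<0$. For $s,\theta>0$ one has
\begin{align}
\e_x\bigl(\ee^{-s\tau_0^-+\theta X(\tau_0^-)};\tau_0^-<\infty\bigr)&=Z_s(x,\theta)-W_s(x)\frac{\psi(\theta)-s}{\theta-\Phi_s},\label{eq:classical}\\
\int_0^\infty\ee^{-st}\p_0(-X(t)\in\dd x)\,\dd t&=\bigl(\ee^{\Phi_sx}/\psi'(\Phi_s)-W_s(x)\bigr)\,\dd x,\label{eq:potential}
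\end{align}
see \cite[Section~2]{AIZ} and \cite[Chapter~8]{Kyp}. We use two more facts from the latter source. First, $X$ and its reflections at a barrier spend zero Lebesgue time at any given point, except possibly at an upper reflecting barrier. Second, $W_0(0)>0$ only if $X$ has bounded variation, and then $X(\tau_0^-)<0$ a.s.\ on $\{\tau_0^-<\infty\}$.

Write $\Cp=\{s:\Re s>0\}$. Through $\ee^{-\Phi_s}=\e_0(\ee^{-s\tau_1^+};\tau_1^+<\infty)$, the function $\Phi$ extends analytically to $\Cp$ and continuously to its closure. There it satisfies $\psi(\Phi_s)=s$ and $\Re\Phi_s\ge\Phi_{\Re s}$.

Call a $p\times p$ matrix $K$ \emph{admissible} if $\ee^{-Kt}$ is bounded on $t\ge0$. Its eigenvalues then lie in the closure of $\Cp$, and those on the imaginary axis are semisimple. So $\psi(K)$ and $\Phi_K$ can be defined through the Jordan form, $\Phi_K$ is admissible, and $\psi(\Phi_K)=K$. As in \cite{BI}, put
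\[
W_K(x)=\sum_{k\ge0}K^kW_0^{*(k+1)}(x).
\]
Its transform is $(\psi(\xi)-K)^{-1}$ for large $\xi$; scalars are identified with multiples of the identity matrix $I$. The bound $W_0^{*(k+1)}(x)\le W_0(x)^{k+1}x^k/k!$ shows that $W_K(x)/W_0(x)\to I$ as $x\downarrow0$.

We also need matrices in the second argument of $Z$, and a divided difference of $\psi$ for matrices that do not commute. For admissible $K,M$ and $N=\Phi_K$ define
\begin{align}
Z_K(x,M)&=\ee^{Mx}-\int_0^xW_K(x-y)(\psi(M)-K)\ee^{My}\,\dd y,\label{eq:Z}\\
\psi[N,M]&=\gamma I+\frac{\sigma^2}{2}(N+M)-\int_{(0,\infty)}\Bigl(\int_0^z\ee^{-N(z-y)}\ee^{-My}\,\dd y-z\ind{z<1}I\Bigr)\nu(\dd z).\label{eq:dd}
\end{align}
The last integral converges, because either $\Phi_0>0$ and $\ee^{-Ny}$ decays exponentially, or $\Phi_0=0$ and $\int_{[1,\infty)}z\,\nu(\dd z)<\infty$. Direct integration gives $\psi[N,N]=\psi'(N)$ and
\begin{equation}\label{eq:sylvester}
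N\,\psi[N,M]-\psi[N,M]\,M=\psi(N)-\psi(M).
\end{equation}
This linear equation determines $\psi[N,M]$ when $N$ and $M$ have no common eigenvalue.

\begin{lemma}\label{lem:classical}
For admissible $K,M$ and $x\in\R$,
\begin{equation}\label{eq:matrixclassical}
Z_K(x,M)-W_K(x)\psi[\Phi_K,M]=\e_x\bigl(\ee^{-K\tau_0^-}\ee^{MX(\tau_0^-)};\tau_0^-<\infty\bigr).
\end{equation}
If the eigenvalues of $K$ lie in $\Cp$, then $\psi'(\Phi_K)$ is invertible, and $\psi'(\Phi_K)^{-1}\ee^{\Phi_Kx}-W_K(x)$ is bounded and integrable on $\R$.
\end{lemma}

\begin{proof}
By analytic continuation, \eqref{eq:classical} holds for $s,\theta\in\Cp$. Suppose that $K=\sum s_iP_i$ and $M=\sum\theta_jQ_j$ are diagonalizable, with spectral projections $P_i,Q_j$ and eigenvalues in $\Cp$. Multiplying \eqref{eq:classical} at $(s_i,\theta_j)$ by $P_iQ_j$ and summing gives \eqref{eq:matrixclassical}. By continuity it holds for all $K,M$ with eigenvalues in $\Cp$. For general admissible matrices, apply it to $K+\varepsilon$ and $M+\varepsilon$ and let $\varepsilon\downarrow0$, using dominated convergence.

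Invertibility of $\psi'(\Phi_K)$ follows from $\psi'(\Phi_s)\Phi_s'=1$. Since $Z_K(x,\Phi_K)=\ee^{\Phi_Kx}$, boundedness is the case $M=\Phi_K$ of \eqref{eq:matrixclassical}. Finally, test \eqref{eq:potential} against a bounded function of compact support, continue it to $s\in\Cp$ and apply it to $K$. This shows that the function in question is the density of the finite matrix-valued measure $\int_0^\infty\ee^{-Kt}\p_0(-X(t)\in\dd x)\,\dd t$.
\end{proof}

We turn to the observation epochs. They form a \emph{rational arrival process} with representation $(\alpha,C,D)$ of order $p$ if, for every $n$, the first $n$ inter-arrival times have joint density
\[
\alpha\,\ee^{Ct_1}D\,\ee^{Ct_2}D\cdots\ee^{Ct_n}D\one .
\]
Here $\alpha$ is a real row vector, $\one$ is the column of ones, and $C,D$ are real $p\times p$ matrices. We require $\alpha\one=1$, $(C+D)\one=0$, and that the eigenvalues of $-C$ lie in $\Cp$. The entries may have either sign. A law on $(0,\infty)$ is ME of order $p$ if its Laplace transform is a rational function of degree $p$. Its density can then be written as $\alpha\ee^{Ct}\mathbf t$ with $\mathbf t=-C\one$, and the corresponding renewal process is the case $D=\mathbf t\alpha$. The Poisson process of rate $\lambda$ has $p=1$ and $D=-C=\lambda$.

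We assume throughout that the representation is either of minimal order, which can always be arranged, or Markovian, that is, $\alpha$, $D$ and the off-diagonal entries of $C$ are non-negative. We recall the construction of the orbit process from \cite{AB}. There is a closed convex cone $\cK$ of row vectors which contains $\alpha$, spans $\R^p$, is invariant under right multiplication by $\ee^{Ct}$ and $D$, and satisfies $\beta\one>0$ for $\beta\in\cK\setminus\{0\}$.

In the Markovian case $\cK$ is the non-negative orthant. In the minimal case let $P$ range over the finite products of the matrices $\ee^{Ct}$, $t\ge0$, and $D$. The vectors $\alpha P$ span $\R^p$, and so do the vectors $P\one$, since otherwise restriction to the span would lower the order. Take $\cK=\{\beta:\beta P\one\ge0\text{ for all }P\}$. It contains every $\alpha P$, because the joint densities are non-negative and $\ee^{Ct}\one=\int_t^\infty\ee^{Cs}D\one\,\dd s$. If $\beta\in\cK$ and $\beta\one=0$, the same formula gives $\beta\ee^{Ct}\one=\beta D\one=0$. By induction $\beta P\one=0$ for all $P$, so $\beta=0$.

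The set $\cA=\{\beta\in\cK:\beta\one=1\}$ is therefore compact and spans $\R^p$, and any $\beta\in\cA$ may replace $\alpha$. The orbit process started at $\beta$ is
\[
J(t)=\frac{\beta P(t)}{\beta P(t)\one}\in\cA,\qquad P(t)=\ee^{CT_1}D\,\ee^{C(T_2-T_1)}D\cdots D\,\ee^{C(t-T_n)},\quad T_n\le t<T_{n+1},
\]
with $P(t)=\ee^{Ct}$ for $t<T_1$. It is a Markov process. Observations occur with intensity $JD\one$, and at an observation $J$ jumps to $JD/(JD\one)$. In between, $J'=JC+(JD\one)J$. Hence, for bounded predictable column vectors $H$,
\begin{equation}\label{eq:Jmart}
J(t)-\int_0^tJ(s)(C+D)\,\dd s\qquad\text{and}\qquad\sum_{T_i\le t}J(T_i)H(T_i)-\int_0^tJ(s)DH(s)\,\dd s
\end{equation}
are martingales. In particular $\beta\ee^{(C+D)t}=\e J(t)\in\cA$, so $-(C+D)$ is admissible.

\section{Results}\label{sec:results}

Fix a discount rate $q\ge0$ and put
\[
A=q-C,\qquad B=q-C-D,\qquad W=W_B,\qquad Z=Z_B .
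\]
Under Poisson observation $A=q+\lambda$ and $B=q$. Two further scale matrices are defined by
\begin{align}
\tilde W(a)&=\ee^{\Phi_Aa}\Bigl(I-\int_0^a\ee^{-\Phi_Ay}DW(y)\,\dd y\Bigr),\label{eq:Wt}\\
\tilde Z(a,M)&=\ee^{\Phi_Aa}\Bigl(\psi[\Phi_A,M]-\int_0^a\ee^{-\Phi_Ay}DZ(y,M)\,\dd y\Bigr).\label{eq:Zt}
\end{align}
The overshoots enter through the vectors
\[
\bg_\theta=(A-\psi(\theta))^{-1}D\one,\qquad\bh_\theta=(\Phi_A+\theta)^{-1}D\one,\qquad\theta\ge0.
\]
At the finitely many $\theta$ for which $\psi(\theta)$ is an eigenvalue of $A$, formulas containing $\bg_\theta$ are to be read as limits. Each of the next three theorems includes the assertion that the other inverses in it exist.

We begin with the problems in which one barrier is observed and the other is monitored continuously or is absent.

\begin{theorem}\label{thm:mixed}
For $a>0$, $x\le a$ and $q,\theta\ge0$,
\begin{align}
\e_x\bigl(\ee^{-q\tau_a^+};\tau_a^+<T_0^-\bigr)&=\alpha Z(x,\Phi_A)Z(a,\Phi_A)^{-1}\one,\label{eq:1}\\
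\e_x\bigl(\ee^{-qT_0^-+\theta X(T_0^-)};T_0^-<\tau_a^+\bigr)&=\alpha\bigl(Z(x,\theta)-Z(x,\Phi_A)Z(a,\Phi_A)^{-1}Z(a,\theta)\bigr)\bg_\theta,\label{eq:2}\\
\e_x\bigl(\ee^{-qT_0^-+\theta X(T_0^-)};T_0^-<\infty\bigr)&=\alpha\bigl(Z(x,\theta)-Z(x,\Phi_A)\psi[\Phi_B,\Phi_A]^{-1}\psi[\Phi_B,\theta]\bigr)\bg_\theta,\label{eq:3}\\
\e_x\bigl(\ee^{-qT_a^+-\theta(X(T_a^+)-a)};T_a^+<\infty\bigr)&=\alpha\,\ee^{-\Phi_B(a-x)}\psi[\Phi_A,\Phi_B]^{-1}\bh_\theta,\label{eq:4}\\
\e_x\bigl(\ee^{-qT_a^+-\theta(X(T_a^+)-a)};T_a^+<\tau_0^-\bigr)&=\alpha W(x)\tilde W(a)^{-1}\bh_\theta,\label{eq:5}\\
\e_x\bigl(\ee^{-q\tau_0^-+\theta X(\tau_0^-)};\tau_0^-<T_a^+\bigr)&=\alpha\bigl(Z(x,\theta)-W(x)\tilde W(a)^{-1}\tilde Z(a,\theta)\bigr)\one.\label{eq:6}
\end{align}
\end{theorem}

\begin{remark}
Let $q=\theta=0$ and $\psi'(0)>0$. Then $B\one=\Phi_B\one=0$, so that $\bg_0=Z(x,0)\one=\one$ and $\psi[\Phi_B,0]\one=\psi'(0)\one$. Thus \eqref{eq:3} yields the survival probability
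\begin{equation}\label{eq:survival}
\p_x(T_0^-=\infty)=\psi'(0)\,\alpha Z(x,\Phi_A)\psi[\Phi_B,\Phi_A]^{-1}\one .
\end{equation}
For a Markov-modulated Poisson observer ($D$ diagonal), \eqref{eq:1} and a version of \eqref{eq:survival} are due to \cite{AI13}. The survival probability is obtained there from a Sylvester equation, assuming positive observation rates and disjoint spectra. With \eqref{eq:dd} neither assumption is needed.
\end{remark}

When both barriers are observed, the identities are as follows.

\begin{theorem}\label{thm:both}
For $a>0$, $x\le a$ and $q,\theta\ge0$,
\begin{align}
\e_x\bigl(\ee^{-qT_0^-+\theta X(T_0^-)};T_0^-<T_a^+\bigr)&=\alpha\bigl(Z(x,\theta)-Z(x,\Phi_A)\tilde Z(a,\Phi_A)^{-1}\tilde Z(a,\theta)\bigr)\bg_\theta,\label{eq:7}\\
\e_x\bigl(\ee^{-qT_a^+-\theta(X(T_a^+)-a)};T_a^+<T_0^-\bigr)&=\alpha Z(x,\Phi_A)\tilde Z(a,\Phi_A)^{-1}\bh_\theta.\label{eq:8}
\end{align}
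\end{theorem}

Next, let $\e_x^0$ refer to the process reflected at $0$ from below, and $\e_x^a$ to the process reflected at $a$ from above. The respective regulators are $R(t)=(-\inf_{s\le t}X(s))^+$ and $R(t)=(\sup_{s\le t}X(s)-a)^+$. The reflected process is $Y=X+R$ in the first case and $Y=X-R$ in the second, and $T_0^-,T_a^+$ are now defined in terms of $Y$. For $x>0$ the derivative of $Z$ in its first argument is the continuous function
\[
Z'(x,M)=Z(x,M)M-W(x)(\psi(M)-B),
\]
and we abbreviate $Z^\vt(a,M)=Z'(a,M)+\vt Z(a,M)$.

\begin{theorem}\label{thm:reflected}
For $a>0$, $x\in[0,a]$ and $q,\theta,\vt\ge0$,
\begin{align}
\e_x^0\bigl(\ee^{-qT_a^+-\vt R(T_a^+)-\theta(Y(T_a^+)-a)}\bigr)&=\alpha Z(x,\vt)\tilde Z(a,\vt)^{-1}\bh_\theta,\label{eq:9}\\
\e_x^a\bigl(\ee^{-qT_0^--\vt R(T_0^-)+\theta Y(T_0^-)}\bigr)&=\alpha\bigl(Z(x,\theta)-Z(x,\Phi_A)Z^\vt(a,\Phi_A)^{-1}Z^\vt(a,\theta)\bigr)\bg_\theta,\label{eq:10}\\
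\e_x^a\int_0^{T_0^-}\ee^{-qt}\,\dd R(t)&=\alpha Z(x,\Phi_A)Z'(a,\Phi_A)^{-1}\one,\label{eq:11}
\end{align}
and the passage times in these formulas are a.s.\ finite.
\end{theorem}

\begin{remark}
For $p=1$ we have $\tilde W(a)=Z(a,\Phi_{q+\lambda})$, and $\tilde Z(a,\theta)$ is the third scale function $\tilde Z(a,\Phi_{q+\lambda},\theta)$ of \cite{AIZ}. Identities \eqref{eq:2}--\eqref{eq:10} then become Theorems~3.1--3.3 of that paper, and \eqref{eq:11} becomes its dividend formula. For $p>1$ the matrices $\tilde W(a)$ and $Z(a,\Phi_A)$ contain the same factors in opposite order, and they differ in general.
\end{remark}

One would like identities of this kind for every renewal scheme, and above all for equidistant observation. The last theorem shows that they do not exist beyond the ME class. For a law $F$ on $(0,\infty)$, let $\deg F$ be the degree of its Laplace transform if that is a rational function, and $\deg F=\infty$ otherwise.

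\begin{theorem}\label{thm:converse}
Let the $T_i$ be the epochs of a renewal process with an arbitrary inter-arrival law $F$ on $(0,\infty)$. Fix $q\ge0$, $b>0$ and an integer $n\ge1$. There exist functions $f_j,g_j$ such that
\begin{equation}\label{eq:rank}
\e_x\bigl(\ee^{-qT_a^+};T_a^+<T_0^-\bigr)=\sum_{j=1}^nf_j(x)g_j(a)\qquad\text{for all }0\le x\le b\le a
\end{equation}
if and only if $\deg F\le n$.
\end{theorem}

No regularity of $f_j,g_j$ is assumed, and $q=0$ is allowed. So for every $X$ the product form \eqref{eq:product} characterizes the Poisson process among renewal processes, and the size of the matrices in \eqref{eq:8} cannot be reduced below $\deg F$. That a rational transform on one side makes the two-sided problem for a random walk finite-dimensional is classical, see for example \cite{Kem}. The point here is the necessity, which is in the spirit of Kronecker's theorem on Hankel operators of finite rank.

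\begin{remark}
When $\deg F=\infty$ we have no closed formula, but Theorem~\ref{thm:both} still gives the exit transforms as limits. Choose ME laws $F_k$ converging weakly to $F$, for instance finite Erlang mixtures, and couple the renewal processes so that each epoch converges a.s. The process $X$ is a.s.\ continuous at every $T_i$, and $T_0^-\wedge T_a^+<\infty$ a.s. Unless $-x$ or $a-x$ belongs to a certain countable set, $X(T_i)\notin\{0,a\}$ for all $i$ a.s. The index and the side of the exit are then the same for all large $k$. By dominated convergence, \eqref{eq:7} and \eqref{eq:8} for $F_k$ converge to the corresponding transforms for $F$.
\end{remark}

\section{Proofs}\label{sec:proofs}

Let $Y$ stand for $X$ or for one of its two reflections, with $R=0$ if $Y=X$, and put $\Lambda(t)=\ee^{-qt-\vt R(t)}$. The orbit starts from an arbitrary $\beta\in\cA$. By a \emph{test function} we mean a column vector function
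\[
u(x)=e(x)+W_K(x)c_0+\int_0^xW_K(x-y)g(y)\,\dd y,\qquad e(x)=\sum_j\ee^{M_jx}c_j,
\]
where the sum is finite, $K$ and the $M_j$ are admissible, and $g$ is locally bounded on $[0,\infty)$ with finitely many discontinuities. To such a representation we attach the function
\[
\cL u(x)=\sum_j\psi(M_j)\ee^{M_jx}c_j+K(u(x)-e(x))+g(x)\ind{x\ge0}.
\]
Both $u$ and $\cL u$ are bounded on every half-line $(-\infty,k]$. In particular, $u=Wc_0+\sum_jZ(\cdot,M_j)c_j$ is a test function with $K=B$, and
\begin{equation}\label{eq:LZ}
\cL u(x)-Bu(x)=\ind{x<0}\sum_j(\psi(M_j)-B)\ee^{M_jx}c_j .
\end{equation}

The first lemma identifies a test function with an expectation. Scale functions need not be smooth, so its proof goes through mollification.

\begin{lemma}\label{lem:verify}
Let $u$ be a test function, and consider one of the following situations.
\begin{enumerate}
\item[(i)] $Y=X$, $\zeta$ is one of $\tau_0^-,\tau_a^+,\infty$, and $c_0=0$ unless $\zeta=\tau_0^-$.
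\item[(ii)] $Y$ is reflected at $0$, $\zeta=\infty$, $c_0=0$, and $u(x)=\ee^{\vt x}u(0)$ for $x\le0$.
\item[(iii)] $Y$ is reflected at $a$, $\zeta=\infty$, $c_0=0$, the functions $u'$ and $\cL u$ are continuous near $a$, and $u'(a)+\vt u(a)=\chi\one$ with $\chi\in\{0,1\}$.
\end{enumerate}
Put $\chi=0$ in the first two cases. Let $S$ be a Borel set, $w$ a bounded measurable function on $S$, and $T=\min\{T_i:Y(T_i)\in S\}$. Assume that $u$ is bounded on the set of values that $Y$ can take up to time $\zeta$, and that
\begin{equation}\label{eq:equation}
\cL u-Bu=D(u-w)1_S
\end{equation}
at the values it can take before $\zeta$. If $q=0$, assume also that $u(Y(t))\to0$ a.s.\ on $\{T=\zeta=\infty\}$. Then
\begin{equation}\label{eq:verify}
\begin{split}
\beta u(x)={}&\e_x\bigl(\Lambda(T)J(T)w(Y(T));T<\zeta\bigr)+\e_x\bigl(\Lambda(\zeta)J(\zeta)u(Y(\zeta));\zeta<T\bigr)\\
&+\chi\,\e_x\int_0^T\Lambda(t)\,\dd R(t).
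\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the integro-differential generator of $X$, acting on each coordinate. We have $\mathcal G\ee^{Mx}=\psi(M)\ee^{Mx}$ for admissible $M$. For $\phi\in C_c^\infty$,
\[
\mathcal G(W_K*\phi)=\phi+KW_K*\phi,
\]
since both sides vanish on a left half-line and have the bilateral Laplace transform $\psi(\xi)(\psi(\xi)-K)^{-1}\hat\phi(\xi)$ for large $\xi$. There are no positive jumps, so the identity extends to smooth $\phi$ vanishing on a left half-line. For a probability density $\rho_n\in C_c^\infty$, the smooth function $u_n=u*\rho_n$ therefore satisfies
\[
\mathcal Gu_n=(\cL u)*\rho_n+c_0\rho_n .
\]
Take $\rho_n$ supported in $(-1/n,0)$ in cases (i) and (iii), and in $(0,1/n)$ in case (ii). Then $u_n\to u$ pointwise, because $u$ is right-continuous, and continuous if $c_0=0$. Also $c_0\rho_n(Y(s))=0$ for $s<\zeta$.

Let $\sigma_k=\inf\{t:Y(t)>k\}$. The processes $J$ and $Y$ are independent and have no common jumps. It\^o's formula, the product rule and \eqref{eq:Jmart} show that
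\begin{equation}\label{eq:ito}
\Lambda(t)J(t)u_n(Y(t))-\int_0^t\Lambda J\,(\mathcal Gu_n-Bu_n)(Y)\,\dd s+\int_0^t\Lambda J\,b_n\,\dd R,
\end{equation}
stopped at $\zeta\wedge\sigma_k$, is a martingale. Here $b_n=u_n'(a)+\vt u_n(a)$ in case (iii), and $b_n=0$ otherwise. In case (ii) we used that $u_n(x)=\ee^{\vt x}u_n(0)$ for $x\le0$. This makes the term from the continuous part of $R$ vanish, and it makes the jumps of $\Lambda u_n(Y)$ equal to $\Lambda(s-)[u_n(Y(s-)+\Delta X(s))-u_n(Y(s-))]$.

Now let $n\to\infty$. The process $Y$ spends zero time at the discontinuities of $\cL u$, the integrands are uniformly bounded, and $\e R(t)<\infty$ in case (iii). So \eqref{eq:ito} remains a martingale with $u$, $\cL u$ and $\chi\one$ in place of $u_n$, $\mathcal Gu_n$ and $b_n$. Add the second martingale in \eqref{eq:Jmart} with $H(s)=\Lambda(s-)((w-u)1_S)(Y(s-))$. By \eqref{eq:equation} the Lebesgue integrals cancel. Hence
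\[
\Lambda(t)J(t)u(Y(t))+\sum_{T_i\le t}\Lambda(T_i)J(T_i)\bigl((w-u)1_S\bigr)(Y(T_i))+\chi\int_0^t\Lambda\,\dd R,
\]
stopped at $\zeta\wedge\sigma_k$, is a martingale. Stop it also at $T$, and note that $\p_x(T=\zeta<\infty)=0$. Letting $k\to\infty$ and then $t\to\infty$ gives \eqref{eq:verify}, by dominated and monotone convergence.
\end{proof}

The next lemma will be used to check the assumption for $q=0$.

\begin{lemma}\label{lem:finite}
Almost surely, if $Y$ is unbounded above (below), then so is the sequence $Y(T_i)$. The process reflected at $0$ is a.s.\ unbounded above, and the process reflected at $a$ is a.s.\ unbounded below.
\end{lemma}

\begin{proof}
Choose $t_0$ with $\beta\ee^{Ct_0}\one\le1/2$ for all $\beta\in\cA$, and $k$ with $\p_0(\sup_{s\le t_0}|X(s)|<k)\ge1/2$. After any finite stopping time, with conditional probability at least $1/4$, an observation occurs within time $t_0$ at distance less than $2k$ from the current value of $Y$. Apply this at successive visits of $Y$ to $(m+2k,\infty)$, or to $(-\infty,-m-2k)$, taken at least $t_0$ apart. The conditional Borel--Cantelli lemma gives the first claim.

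For reflection at $0$ we have $Y(t+s)\ge X(t+s)-X(t)$, and for reflection at $a$ we have $Y(t+s)\le a+X(t+s)-X(t)$. Since $X$ is not monotone, for each $m$ there is an $s$ such that $\p_0(X(s)>m)$ and $\p_0(X(s)<-m)$ are positive. The second claim now follows from the independence of increments.
\end{proof}

The last lemma explains \eqref{eq:Wt} and \eqref{eq:Zt}. They turn an observed upper barrier into a linear boundary condition at $a$.

\begin{lemma}\label{lem:extend}
Let $a\ge0$, let $u=Wc_0+\sum_jZ(\cdot,M_j)c_j$, and let $w$ be bounded and continuous on $(a,\infty)$. Suppose that
\begin{equation}\label{eq:condition}
\tilde W(a)c_0+\sum_j\tilde Z(a,M_j)c_j=\int_0^\infty\ee^{-\Phi_Ay}Dw(a+y)\,\dd y .
\end{equation}
Then there is a bounded test function $\bar u$, with the same $c_0$, such that $\bar u=u$ and $\cL\bar u=\cL u$ on $(-\infty,a]$, and $\cL\bar u-B\bar u=D(\bar u-w)$ on $(a,\infty)$.
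\end{lemma}

\begin{proof}
Put $u_A=W_Ac_0+\sum_jZ_A(\cdot,M_j)c_j$. By \eqref{eq:Z}, the Laplace transforms of $u$ and $u_A$ on $[0,\infty)$ are $(\psi(\xi)-B)^{-1}\kappa(\xi)$ and $(\psi(\xi)-A)^{-1}\kappa(\xi)$, with the same vector
\[
\kappa(\xi)=c_0+\sum_j(\psi(\xi)-\psi(M_j))(\xi-M_j)^{-1}c_j .
\]
Since $A-B=D$, it follows that $u(x)=u_A(x)-\int_0^xW_A(x-y)Du(y)\,\dd y$. Let $v=u$ on $[0,a]$ and $v=w$ on $(a,\infty)$, and define
\[
\bar u(x)=u_A(x)-\int_0^xW_A(x-y)Dv(y)\,\dd y .
\]
This is a test function with $K=A$, and it equals $u$ on $(-\infty,a]$. On $(-\infty,0)$ we have $\cL\bar u=\cL u$. On $[0,\infty)$ we have $\cL\bar u=A\bar u-Dv$, that is, $\cL\bar u-B\bar u=D(\bar u-v)$.

It remains to prove that $\bar u$ is bounded. As $v$ is bounded, both parts of Lemma~\ref{lem:classical} with $K=A$ give, for $x\to\infty$,
\[
\bar u(x)=\psi'(\Phi_A)^{-1}\ee^{\Phi_Ax}\Bigl(c_0+\sum_j\psi[\Phi_A,M_j]c_j-\int_0^x\ee^{-\Phi_Ay}Dv(y)\,\dd y\Bigr)+O(1).
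\]
By \eqref{eq:condition} the bracket equals $\int_x^\infty\ee^{-\Phi_Ay}Dv(y)\,\dd y$. The eigenvalues of $\Phi_A$ lie in $\Cp$, so its product with $\ee^{\Phi_Ax}$ is bounded.
\end{proof}

\subsection{Proof of Theorems \ref{thm:mixed}--\ref{thm:reflected}}

The left-hand sides are continuous in $\theta$, so in formulas containing $\bg_\theta$ we may assume that $A-\psi(\theta)$ is invertible. To each type of lower barrier we attach a matrix function $U$ and possibly a vector function $V$. To each type of upper barrier we attach a linear map $\ell$, acting on $u=Wc_0+\sum_jZ(\cdot,M_j)c_j$, and possibly a vector $\bm$:
\[
\begin{array}{l|cc}
\text{lower barrier}&U&V\\\hline
\text{observed}&Z(\cdot,\Phi_A)&Z(\cdot,\theta)\bg_\theta\\
\text{continuous}&W&Z(\cdot,\theta)\one\\
\text{reflecting}&Z(\cdot,\vt)&\\
\text{absent}&Z(\cdot,\Phi_B)&
\end{array}
\qquad
\begin{array}{l|cc}
\text{upper barrier}&\ell u&\bm\\\hline
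\text{observed}&\tilde W(a)c_0+\sum_j\tilde Z(a,M_j)c_j&\bh_\theta\\
\text{continuous}&u(a)&\one\\
\text{reflecting}&u'(a)+\vt u(a)&\one\\
\text{absent}&\sum_j\psi[\Phi_B,M_j]c_j&
\end{array}
\]
Consider any of the seven pairs in which at least one barrier is observed. Let $E^-(x)$ be the expectation of $\Lambda\ee^{\theta Y}$ at the exit time, on the event of exit through the lower barrier. Let $E^+(x)$ be the expectation of $\Lambda\ee^{-\theta(Y-a)}$ at the exit time, on the event of exit through the upper barrier. For a reflecting upper barrier put instead $E^+(x)=\e_x^a\int_0^{T_0^-}\Lambda\,\dd R$.

Take $\delta,\varepsilon\in\{0,1\}$, with $\delta=0$ if there is no $V$ and $\varepsilon=0$ if there is no $\bm$. We claim that for every vector $c$, every $\beta\in\cA$ and every starting point $x$ in the stated range,
\begin{equation}\label{eq:claim}
u=Uc+\delta V,\quad\ell u=\varepsilon\bm\qquad\Longrightarrow\qquad\beta u(x)=\delta E^-(x)+\varepsilon E^+(x).
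\end{equation}
This will follow from Lemma~\ref{lem:verify} and $J\one=1$ once the hypotheses of that lemma are checked. Between the barriers, \eqref{eq:equation} holds by \eqref{eq:LZ}.

\emph{The lower barrier.} If it is observed, we include $(-\infty,0)$ in $S$, with $w(y)=\delta\ee^{\theta y}\one$. For $y<0$, \eqref{eq:LZ} and $\psi(\Phi_A)=A$ give
\[
\cL u(y)-Bu(y)=D\ee^{\Phi_Ay}c+\delta\ee^{\theta y}(\psi(\theta)-A+D)\bg_\theta=D(u(y)-w(y)).
\]
If it is continuous, we take $\zeta=\tau_0^-$. Then $W(X(\zeta))=0$ a.s., so $u(X(\zeta))=\delta\ee^{\theta X(\zeta)}\one$. If it is reflecting, we are in case (ii). If it is absent, then $u(y)=\ee^{\Phi_By}c$ and the right-hand side of \eqref{eq:LZ} vanishes. In all four cases $u$ is bounded on $(-\infty,a]$.

\emph{The upper barrier.} If it is observed, we include $(a,\infty)$ in $S$, with $w(y)=\varepsilon\ee^{-\theta(y-a)}\one$. The right-hand side of \eqref{eq:condition} is then $\varepsilon\bh_\theta$, and we replace $u$ by the function $\bar u$ of Lemma~\ref{lem:extend}. If it is continuous, we take $\zeta=\tau_a^+$, and $u(X(\zeta))=u(a)=\varepsilon\one$. If it is reflecting, we are in case (iii) with $\chi=\varepsilon$. If it is absent, then $c_0=0$, and \eqref{eq:matrixclassical} with $\ell u=0$ gives
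\begin{equation}\label{eq:bounded}
u(y)=\e_y\bigl(\ee^{-B\tau_0^-}u(X(\tau_0^-));\tau_0^-<\infty\bigr),
\end{equation}
so $u$ is bounded.

\emph{The case $q=0$.} When both barriers are present, Lemma~\ref{lem:finite} shows that $T\wedge\zeta<\infty$ a.s., since $X$ is a.s.\ unbounded. Suppose the upper barrier is absent. Then $T=\infty$ has positive probability only if $X$ drifts to $\infty$, and in that case $u(y)\to0$ as $y\to\infty$ by \eqref{eq:bounded}. Suppose the lower barrier is absent. Then $T=\infty$ has positive probability only if $X$ drifts to $-\infty$. In that case $\Phi_0>0$, so $\ee^{\Phi_By}\to0$ as $y\to-\infty$. This proves \eqref{eq:claim}.

Let $\ell U$ be the matrix of the map $c\mapsto\ell(Uc)$, and suppose $(\ell U)c=0$. By \eqref{eq:claim} with $\delta=\varepsilon=0$, we have $\beta U(x)c=0$ for all $\beta\in\cA$ and $x\in[0,a]$. Since $\cA$ spans $\R^p$, this gives $U(x)c=0$. But $Z(0,M)=I$, and $W(x)/W_0(x)\to I$ as $x\downarrow0$, so $c=0$. Thus $\ell U$ is invertible. We can now solve $\ell u=\varepsilon\bm$ for $c$, with $(\delta,\varepsilon)=(0,1)$ and $(1,0)$, and obtain for $\beta=\alpha$
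\[
E^+(x)=\alpha U(x)(\ell U)^{-1}\bm,\qquad E^-(x)=\alpha\bigl(V(x)-U(x)(\ell U)^{-1}\ell V\bigr).
\]

With an observed lower barrier, the four types of upper barrier, in the order of the table, give \eqref{eq:7}--\eqref{eq:8}, \eqref{eq:1}--\eqref{eq:2}, \eqref{eq:10}--\eqref{eq:11} and \eqref{eq:3}; for \eqref{eq:11} take $\vt=0$. With an observed upper barrier, a continuous lower barrier gives \eqref{eq:5}--\eqref{eq:6}, and a reflecting one gives \eqref{eq:9}. If the lower barrier is absent, the argument also applies with $a=0$. Then $\ell U=\tilde Z(0,\Phi_B)=\psi[\Phi_A,\Phi_B]$, and \eqref{eq:4} follows by translation.\qed

\subsection{Proof of Theorem \ref{thm:converse}}

If $\deg F\le n$, the renewal process has a minimal representation of order at most $n$, and \eqref{eq:rank} follows from \eqref{eq:8} with $\theta=0$. For the converse we consider the discounted step distribution
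\[
\mu(\dd z)=\e_0\bigl(\ee^{-qT_1};X(T_1)\in\dd z\bigr).
\]
We first pass from the exit probabilities to the positive part of $\mu$, and then from there to $F$.

\begin{lemma}\label{lem:rank}
If \eqref{eq:rank} holds, then $\int_{(0,\infty)}\ee^{\theta z}\mu(\dd z)$, $\Re\theta\le0$, is a rational function which vanishes at infinity and has at most $n$ poles, counted with multiplicity, all in $\Cp$.
\end{lemma}

\begin{proof}
For $x\in[0,a]$ let $h(x,a)$ be the left-hand side of \eqref{eq:rank}, and put $h(x,a)=1$ for $x>a$. Write $k=1-h$. We need three properties.

First, $k(\cdot,a)$ is non-increasing. Indeed, if a path exits upwards, then a path started higher also exits upwards, and no later. Second, $k(c,c)>0$ for $c\ge b$, because $\p_0(X(T_1)<0)>0$, so that a run of negative steps has positive probability. Third,
\begin{equation}\label{eq:rightcont}
k(c,a)\to k(c,c)\quad\text{and}\quad k(a,a)\to k(c,c)\qquad\text{as }a\downarrow c.
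\end{equation}
To see this, note that the walk $X(T_i)-X(0)$ leaves $[-c,0]$ after finitely many steps. For $a$ close enough to $c$, it leaves $[-c,a-c]$ and $[-a,0]$ at the same step and on the same side.

Conditioning on the first observation gives, for $0\le x\le b\le a$,
\[
\int_{(b,\infty)}h(y,a)\,\mu(\dd y-x)=h(x,a)-\int_{[0,b]}h(y,a)\,\mu(\dd y-x).
\]
The right-hand side is a fixed linear transformation of the restriction of $h(\cdot,a)$ to $[0,b]$. By \eqref{eq:rank}, as $a$ varies it stays in a space of functions of $x$ of dimension at most $n$. So for any $x_0,\dots,x_n\in[0,b]$ there are constants $c_i$, not all zero, such that the finite signed measure $\pi(\dd y)=\sum_ic_i\mu(\dd y-x_i)$ on $(b,\infty)$ satisfies $\int h(y,a)\,\pi(\dd y)=0$ for all $a\ge b$. Taking $a=b$ shows that $\pi$ has total mass zero, and therefore
\begin{equation}\label{eq:volterra}
\int_{(b,a]}k(y,a)\,\pi(\dd y)=0\qquad\text{for all }a\ge b.
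\end{equation}

We claim that $\pi=0$. Otherwise let $c\ge b$ be the smallest point of its support. By \eqref{eq:volterra} with $a=c$, there is no atom at $c$. Put $N(y)=\pi((c,y])$ and $N^*(a)=\sup_{c\le y\le a}|N(y)|$, so that $N^*(a)>0$ for every $a>c$. On $(c,a]$ the function $k(\cdot,a)-k(a,a)$ is non-increasing, with values between $0$ and $k(c,a)-k(a,a)$. Its upper level sets are intervals with left endpoint $c$. Integrating over the level, we obtain from \eqref{eq:volterra}
\[
k(a,a)\,|N(a)|\le\bigl(k(c,a)-k(a,a)\bigr)N^*(a).
\]
By \eqref{eq:rightcont} and $k(c,c)>0$, there is an $a_0>c$ with $|N(a)|\le N^*(a)/2$ for all $a\in(c,a_0]$. This forces $N^*(a_0)=0$, a contradiction.

Let $G(z)=\mu((z,\infty))$. From $\pi=0$ we get $\sum_ic_iG(z+b-x_i)=0$ for all $z\ge0$. Hence the translates $G(\cdot+s)$, $s\in[0,b]$, span a space of functions on $(0,\infty)$ of dimension at most $n$. This space contains the forward difference quotients of $G$ of every order, for small steps. Being finite-dimensional, it is closed in the space of distributions on $(0,\infty)$, so it contains all distributional derivatives of $G$. Thus $G$ solves a non-trivial linear differential equation with constant coefficients of order at most $n$. Since $G$ is right-continuous and tends to zero, it is an exponential polynomial on $[0,\infty)$ whose exponents have negative real parts and total multiplicity at most $n$. The lemma follows.
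\end{proof}

\begin{lemma}\label{lem:rational}
The conclusion of Lemma~\ref{lem:rank} implies $\deg F\le n$.
\end{lemma}

\begin{proof}
Let $r$ be the rational function in Lemma~\ref{lem:rank}, and define
\[
L(s)=\e\,\ee^{(s-q)T_1}\quad(\Re s\le0),\qquad m(\theta)=r(\theta)+\int_{(-\infty,0]}\ee^{\theta z}\mu(\dd z)\quad(\Re\theta\ge0).
\]
The function $m$ is meromorphic in $\Cp$ with at most $n$ poles, continuous up to the imaginary axis, and bounded near infinity. On the imaginary axis it is the Fourier transform of $\mu$, so $m=L\circ\psi$ there. The main step is to carry this identity over to the curve $\Phi_{\ii\omega}$, that is, to show
\begin{equation}\label{eq:glue}
m(\Phi_{\ii\omega})=L(\ii\omega),\qquad\omega\in\R .
\end{equation}

Write $\Phi_{\ii\omega}=v_0+\ii\xi$, where $v_0\ge\Phi_0$. For $v\ge0$,
\[
\Re\psi(v+\ii\xi)=\psi(v)-\kappa(v),\qquad\kappa(v)=\frac{\sigma^2\xi^2}{2}+\int_{(0,\infty)}\ee^{-vz}(1-\cos\xi z)\,\nu(\dd z).
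\]
The function $\kappa$ is non-increasing, and $\psi(v_0)=\kappa(v_0)$. Since $\sigma>0$ or $\nu\ne0$, the equality $\kappa(v_0)=0$ confines $\xi$ to a countable set, and it also forces $v_0=\Phi_0$. As $\Phi$ is injective, it holds for at most countably many $\omega$.

For every other $\omega$ we have $\psi(v_0)>0$. Convexity of $\psi$ then gives
\[
\Re\psi(v+\ii\xi)\le\frac{v}{v_0}\psi(v_0)-\kappa(v_0)<0,\qquad0\le v<v_0 .
\]
So $L\circ\psi$ is analytic in a connected open subset of $\Cp$ that contains the open segment from $\ii\xi$ to $v_0+\ii\xi$ and a half-disc centred at $\ii\xi$. On the diameter of the half-disc its boundary values agree with those of $m$. By the Schwarz reflection principle and the identity theorem, $m=L\circ\psi$ along the segment. Letting $v\uparrow v_0$ gives \eqref{eq:glue} for these $\omega$. By continuity it holds for all $\omega$, and since $|L|\le1$, no $\Phi_{\ii\omega}$ is a pole of $m$.

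By \eqref{eq:glue} and Morera's theorem, $L(s)$ for $\Re s\le0$ and $m(\Phi_s)$ for $\Re s\ge0$ together form a meromorphic function on $\mathbb C$. It has at most $n$ poles, counted with multiplicity, because $\Phi$ is injective. It is bounded near infinity, because $\psi(\Phi_s)=s$ forces $|\Phi_s|\to\infty$ as $|s|\to\infty$. Hence it is rational of degree at most $n$, and so is the Laplace transform of $F$.
\end{proof}

Lemmas~\ref{lem:rank} and~\ref{lem:rational} complete the proof of Theorem~\ref{thm:converse}.\qed

\section{Erlang inter-observation times}\label{sec:example}

The matrix formulas reduce to combinations of the ordinary scale functions at the eigenvalues of $B$. We illustrate this with the survival probability when $\psi'(0)>0$ and the inter-observation times are Erlang$(2,\lambda)$. With $q=0$,
\[
\alpha=(1,0),\qquad A=\begin{pmatrix}\lambda&-\lambda\\0&\lambda\end{pmatrix},\qquad D=\begin{pmatrix}0&0\\\lambda&0\end{pmatrix},\qquad\Phi_A=\begin{pmatrix}\Phi_\lambda&-\lambda/\psi'(\Phi_\lambda)\\0&\Phi_\lambda\end{pmatrix}.
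\]
The matrix $B=A-D$ has the left eigenvectors $l_0=(1,1)$ and $l_{2\lambda}=(1,-1)$, indexed by their eigenvalues. For $s\in\{0,2\lambda\}$, \eqref{eq:Z} and \eqref{eq:sylvester} give
\[
l_sZ(x,\Phi_A)=l_sZ_s(x,\Phi_A),\qquad l_s\psi[\Phi_B,\Phi_A]=l_sD(\Phi_A-\Phi_s)^{-1}.
\]
Put $\Delta=\Phi_{2\lambda}-\Phi_\lambda$ and $\varrho=\Delta\psi'(\Phi_\lambda)/\lambda$. Solving the two linear equations yields
\[
\psi[\Phi_B,\Phi_A]^{-1}\one=\frac{2\Phi_\lambda^2}{\lambda\Phi_{2\lambda}}\begin{pmatrix}1\\\varrho\end{pmatrix}.
\]
Since $\alpha=(l_0+l_{2\lambda})/2$, formula \eqref{eq:survival} becomes
\[
\p_x(T_0^-=\infty)=\frac{\psi'(0)\Phi_\lambda^2}{\lambda\Phi_{2\lambda}}\Bigl[(1+\varrho)Z_0+(1-\varrho)Z_{2\lambda}-\Delta\,\partial_\theta(Z_0+Z_{2\lambda})\Bigr],
\]
where the functions in the bracket are evaluated at $(x,\theta)=(x,\Phi_\lambda)$. In particular,
\[
\p_0(T_0^-=\infty)=\psi'(0)\,\frac{2\Phi_\lambda^2}{\lambda\Phi_{2\lambda}},
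\]
to be compared with $\psi'(0)\Phi_\lambda/\lambda$ under Poisson observation.

The same procedure applies to the density $2\ee^{-t}(1-\cos t)$, which is not of phase type since it vanishes at $t=2\pi$. Its transform has degree $3$. By Theorems~\ref{thm:both} and~\ref{thm:converse}, its two-sided exit probability is a sum of three products, and of no fewer, whatever the process $X$.

\end{document}
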